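\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S_1^{d-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\numberwithin{equation}{section}

\begin{document}

\title{The three distance theorem in a cone of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gap in the three distance theorem is the distance from a point to its nearest neighbor in one half of all directions. Haynes and Marklof therefore asked how many distinct distances occur when each of the points $\vec\alpha,2\vec\alpha,\ldots,N\vec\alpha$ on a flat $d$-dimensional torus is joined to its nearest neighbor in a given cone. We determine, in every dimension, the open cones for which this number is uniformly bounded: they are exactly those that meet every line through the origin. We also settle the critical case, which includes the half-space. Here the three distance theorem fails for every $d\ge2$, but slowly. For a closed half-space the number of distances is of order $\log N$ in the worst case, and its maximal order is $\log\log N$ for almost every $\vec\alpha$. For small cones the typical maximal order is a power of $\log N$. In the plane we obtain sharp laws in all three regimes. The power is $1/2$, the constant in the $\log\log N$ law is given by an eigenvalue of the transfer operator of the Gauss map, and the uniform bound blows up near the half-plane at a rate given by the golden ratio.
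\end{abstract}

\maketitle

\section{Introduction}

The points $\alpha,2\alpha,\ldots,N\alpha$ cut the circle $\R/\Z$ into arcs of at most three different lengths. This is the three distance theorem \cite{Sos,Sur,Swi}. The length of an arc is the distance from a point to its nearest neighbor \emph{on the right}. In this paper we ask which sets of directions can play the role of ``the right'' in higher dimensions, and how badly the theorem fails for the others.

We use the setting of Haynes and Marklof \cite{HM}. Let $d\ge2$, let $\cL\subset\R^d$ be a unimodular lattice, and let $\vec\alpha\in\R^d$. Throughout, $\cD\subseteq\Sp$ is a set of directions with non-empty interior, and $\cC=\R_{>0}\cD$ is the cone over it. In the Kronecker sequence $\vec\alpha,\ldots,N\vec\alpha\bmod\cL$, the distance from the $n$th point to its nearest neighbor in the direction of $\cD$ is
\begin{equation}\label{delta}
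\delta_{n,N}(\cD)=\min\{|k\vec\alpha+\vec\ell\,|\;:\;k\vec\alpha+\vec\ell\in\cC,\ -n<k\le N-n,\ \vec\ell\in\cL\}.
\end{equation}
We write $g_N=g_N(\cD,\vec\alpha,\cL)$ for the number of distinct values among $\delta_{1,N}(\cD),\ldots,\delta_{N,N}(\cD)$.

For the full sphere $\cD=\Sp$ much is known. Biringer and Schmidt \cite{BS} proved $g_N\le3^d+1$. Haynes and Marklof \cite{HM} obtained the sharp bound $5$ for $d=2$, and the kissing number plus one in general; see also Chevallier \cite{Ch96} and Shutov \cite{Shut} for an approach through best approximations. Shulga \cite{Shul} recently proved $g_N\le2^d+1$, which is sharp for $d=3$ by an example of Dettmann \cite{De}.

For restricted directions, three results are proved in \cite{HM}. If $d=2$ and $\cD$ is an arc of length $\tau>\pi$, then $g_N=O(1/(\tau-\pi))$. If the closure of $\cD$ lies in an open hemisphere, then $g_N$ is unbounded for almost every $\vec\alpha$; the proof uses density of orbits and gives no rate. If $\vec\alpha$ is badly approximable, then $g_N$ is bounded for every $\cD$. This leaves open the hemisphere, which is the direct analogue of the classical problem, and in dimensions $d\ge3$ all proper subsets of the sphere that are larger than a hemisphere. To our knowledge these cases have not been treated since.

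Our first theorem locates the threshold. By a \emph{line} in $\R^d$ we mean a line through the origin, unless stated otherwise.

\begin{thm}\label{T1}
{\rm(i)} If every line meets the interior of $\cD$, then there is a constant $C_\cD$ such that $g_N(\cD,\vec\alpha,\cL)\le C_\cD$ for all $\cL$, $\vec\alpha$ and $N$.

{\rm(ii)} If some line misses $\cD$, then for every $\cL$ there is $c>0$ such that $\max_{\vec\alpha}g_N(\cD,\vec\alpha,\cL)\ge cN$ for all $N$.
\end{thm}

Thus an open set of directions satisfies a finite distance theorem if and only if it meets every line. In dimension one the set $\{1\}\subset\{\pm1\}$ is open and meets the only line. In higher dimensions no hemisphere has both properties.

We call $\cD$ \emph{critical} if it is a closed domain with $C^1$ boundary, every line meets $\cD$, and some line misses the interior of $\cD$. The main example is the closed hemisphere. For $a=(a_1,\ldots,a_n)\in\N^n$ let $q(a)$ be the denominator of the continued fraction $[0;a_1,\ldots,a_n]$, and put
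\begin{equation}\label{theta}
Z_n=\sum_{a\in\N^n}q(a)^{-6},\qquad\vartheta=\lim_{n\to\infty}Z_n^{1/n}.
\end{equation}
The number $\vartheta\approx0.063$ is the leading eigenvalue of the transfer operator $f(x)\mapsto\sum_{a\ge1}(a+x)^{-6}f(1/(a+x))$ of the Gauss map; see \cite{DFV}.

\begin{thm}\label{T2}
Let $\cD$ be critical and $\cL$ any unimodular lattice. Then
\begin{equation}\label{T2a}
\max_{\vec\alpha}g_N(\cD,\vec\alpha,\cL)\asymp\log N\qquad(N\ge2),
\end{equation}
and there are constants $c_1,c_2>0$ such that, for almost every $\vec\alpha$,
\begin{equation}\label{T2b}
c_1\le\limsup_{N\to\infty}\frac{g_N(\cD,\vec\alpha,\cL)}{\log\log N}\le c_2.
\end{equation}
If $d=2$ then, for almost every $\vec\alpha$,
\begin{equation}\label{T2c}
\limsup_{N\to\infty}\frac{g_N(\cD,\vec\alpha,\cL)}{\log\log N}=\frac1{\log(1/\vartheta)}\approx0.36.
\end{equation}
\end{thm}

The constant in \eqref{T2c} depends neither on the lattice nor on the critical set. The statements for almost every $\vec\alpha$ remain true if any part of the boundary of $\cD$ is removed, so they also apply to open and half-open hemispheres. Below the threshold the typical growth is exponentially faster.

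\begin{thm}\label{T3}
Suppose that some line misses the closure of $\cD$. For every $\cL$ and almost every $\vec\alpha$,
\begin{equation}\label{T3a}
\frac1d\le\limsup_{N\to\infty}\frac{\log g_N(\cD,\vec\alpha,\cL)}{\log\log N}\le1.
\end{equation}
If $d=2$ then the limit superior equals $1/2$ for almost every $\vec\alpha$.
\end{thm}

Together these theorems classify all closed domains with $C^1$ boundary, in every dimension:
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
&worst $\vec\alpha$&almost every $\vec\alpha$\\
&&(maximal order)\\
\hline
every line meets the interior&$1$&$1$\\
critical&$\log N$&$\log\log N$\\
some line misses $\cD$&$N$&a power of $\log N$\\
\hline
\end{tabular}
\end{center}

Our last theorem describes the approach to the threshold from above. For a unit vector $\vec f$ and $0<\eta\le1/2$, let $\cD_\eta=\{\vec w\in\Sp:\vec w\cdot\vec f\ge-\sin\eta\}$ be the cap of angular radius $\pi/2+\eta$. Let $\varphi=(1+\sqrt5)/2$.

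\begin{thm}\label{T4}
There is an absolute constant $C$ such that the following hold for every $\cL$.

{\rm(i)} For all $\vec\alpha$ and $N$ we have $g_N(\cD_\eta,\vec\alpha,\cL)\le5^d\big(3+\log_2(1/\eta)\big)$.

{\rm(ii)} If $d=2$ then, for all $\vec\alpha$ and $N$,
\[
g_N(\cD_\eta,\vec\alpha,\cL)\le\frac{\log(1/\eta)}{2\log\varphi}+C.
\]

{\rm(iii)} For every $d\ge2$ and almost every $\vec\alpha$,
\[
\limsup_{N\to\infty}g_N(\cD_\eta,\vec\alpha,\cL)\ge\frac{\log(1/\eta)}{2\log\varphi}-C.
\]
\end{thm}

In the plane $\tau=\pi+2\eta$. So the bound $O(1/(\tau-\pi))$ of \cite{HM} is replaced by a logarithmic one, which is optimal up to an additive constant. For $d\ge3$ we do not determine the constant in \eqref{T2b}, the exponent in \eqref{T3a}, or the best coefficient of $\log(1/\eta)$.

As in \cite{HM}, we work with unimodular lattices in $\R^{d+1}$ (Section \ref{S2}). The main new observation, in Section \ref{S3}, applies when every line meets $\cD$. All but boundedly many of the distances then come from a \emph{run}: a string of best approximations to $\vec\alpha$ during which all close returns of the orbit arrive from the same side. In the plane a long run is a piece of an ordinary continued fraction expansion, which explains the constants $\vartheta$ and $\varphi$ (Section \ref{S4}). The planar upper bound for small cones is proved in Section \ref{S5}, and the lower bounds in Section \ref{S6}.

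\section{Reformulation in terms of lattices}\label{S2}

Let $G=\mathrm{SL}(d+1,\R)$, acting on row vectors. Let $X$ be the space of unimodular lattices in $\R^{d+1}$ and $\mu$ its $G$-invariant probability measure. We write points of $\R^{d+1}$ as $z=(u,\vec v)\in\R\times\R^d$. For a lattice $\Lambda$, we denote the dual lattice by $\Lambda^*$ and the successive minima by $\lambda_i(\Lambda)$. For $T>0$ put
\[
\Lambda_T=\Lambda_T(\vec\alpha)=\big\{\big(k/T,\;T^{1/d}(k\vec\alpha+\vec\ell\,)\big):k\in\Z,\ \vec\ell\in\cL\big\}\in X.
\]
Following \cite[Section 2]{HM}, define for $0<t<1$
\[
F(\Lambda,t)=\min\{|\vec v|:(u,\vec v)\in\Lambda,\ -t<u<1-t,\ \vec v\in\cC\}.
\]
The minimum exists by \cite[Proposition 1]{HM}, and \eqref{delta} becomes
\begin{equation}\label{key}
\delta_{n,N}(\cD)=T^{-1/d}F(\Lambda_T,n/T),\qquad T=N+\tfrac12.
\end{equation}

We use Mahler's transference theorem \cite[Chapter VIII]{Ca}: a lattice of rank $r$ satisfies $\lambda_r(\Lambda)\lambda_1(\Lambda^*)\asymp_r1$. In particular, if some ball of radius $\rho$ contains no point of $\Lambda$, then $\lambda_1(\Lambda^*)\ll1/\rho$. Applying this to the lattice $\{(u,\vec v/R):(u,\vec v)\in\Lambda\}$ gives the following.

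\begin{prop}\label{flat}
Let $I$ be an interval of length at least $1/2$. Suppose that $\Lambda$ has no point with $u\in I$, $\vec v\in\cC$ and $|\vec v|<R$. Then there is a primitive vector $\xi=(\xi_0,\vec\xi\,)\in\Lambda^*$ with $|\xi_0|\ll1$ and $|\vec\xi\,|\ll1/R$. The implied constants depend only on $d$ and on the radius of a cap contained in $\cD$.
\end{prop}

\begin{prop}\label{dio}
Let $0<\epsilon\le1$ and $R_T=(\log T)^{(1+\epsilon)/d}$. For almost every $\vec\alpha$ the following hold for all sufficiently large $T$.

{\rm(i)} If $(u,\vec v)\in\Lambda_T$ and $0<|u|\le1$, then $|u||\vec v|^d\ge(\log T)^{-2}$. Moreover $\lambda_1(\Lambda_T)\ge1/\log T$.

{\rm(ii)} For each interval $I$ of length at least $1/2$ there is $(u,\vec v)\in\Lambda_T$ with $u\in I$, $\vec v\in\cC$ and $|\vec v|<R_T$.

{\rm(iii)} The number of $(u,\vec v)\in\Lambda_T$ with $|u|\le1$ and $|\vec v|\le R_T$ is $O(R_T^d)$.
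\end{prop}

\begin{proof}
By the Borel--Cantelli lemma, almost every $\vec\alpha$ satisfies
\[
|k|\,|k\vec\alpha+\vec\ell\,|^d\gg(\log2|k|)^{-3/2},\qquad
|\vec m|^d\,|m_0-\vec m\cdot\vec\alpha|\gg\big(\log(2+|\vec m|)\big)^{-1-\epsilon/2}
\]
for all $k\ne0$, $\vec\ell\in\cL$, $m_0\in\Z$ and non-zero $\vec m\in\cL^*$. The first inequality gives (i), since non-zero points of $\Lambda_T$ with $u=0$ have length $\gg T^{1/d}$.

The dual lattice consists of the vectors $\xi=(T(m_0-\vec m\cdot\vec\alpha),T^{-1/d}\vec m)$. Fix $A>0$, and suppose that $\xi\ne0$, $|\xi_0|\le A$ and $|\vec\xi\,|\le A/R_T$. For large $T$ we then have $0<|\vec m|\le T$ and $|\vec m|^d|m_0-\vec m\cdot\vec\alpha|\le A^{d+1}(\log T)^{-1-\epsilon}$, contrary to the second inequality. So there is no such $\xi$, and Proposition \ref{flat} gives (ii). By transference the lattice $\{(u,\vec v/R_T)\}$ has $\lambda_{d+1}\ll1$. Its covolume is $R_T^{-d}$, which gives (iii).
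\end{proof}

By (ii) and (iii), almost every $\vec\alpha$ satisfies $g_N\ll(\log N)^{1+\epsilon}$. This proves the upper bound in \eqref{T3a}.

Part (ii) also shows that, for almost every $\vec\alpha$, the vectors with $k=0$ do not affect \eqref{delta} when $N$ is large. If $\partial\cD$ has measure zero, then for almost every $\vec\alpha$ no vector with $k\ne0$ lies on $\partial\cC$. This justifies the remark after Theorem \ref{T2}.

We next need effective equidistribution. By Bj\"orklund and Gorodnik \cite[Section 2]{BG} (see also \cite{KSW}), there are $\delta>0$ and $r\in\N$ such that, for $f_1,f_2\in C_c^\infty(X)$ and $1<T<T'$,
\begin{align}
\int_{\R^d/\cL}f_1(\Lambda_T)\,d\vec\alpha&=\mu(f_1)+O\big(T^{-\delta}\|f_1\|_{C^r}\big),\label{eq1}\\
\int_{\R^d/\cL}f_1(\Lambda_T)f_2(\Lambda_{T'})\,d\vec\alpha&=\mu(f_1)\mu(f_2)+O\bigg(\frac{\|f_1\|_{C^r}\|f_2\|_{C^r}}{\min(T,T'/T)^{\delta}}\bigg).\label{eq2}
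\end{align}
These estimates are stated for $\cL=\Z^d$. The general case follows on translating $f_1,f_2$ by a fixed element of $G$.

For $\cA\subset X$ let $\cA(\epsilon)=\{\Lambda g:\Lambda\in\cA,\ g\in G,\ \|g-1\|<\epsilon\}$. Put $T_j=2^j+\frac12$. The next statement is a shrinking target lemma in the spirit of Kleinbock and Margulis \cite{KM}.

\begin{prop}\label{BC}
Let $B>0$, and let $\cA,\cA_1,\cA_2,\ldots$ be relatively compact Borel subsets of $X$.

{\rm(i)} If $\sum_j\mu(\cA_j(j^{-B}))<\infty$, then for almost every $\vec\alpha$ we have $\Lambda_{T_j}\in\cA_j$ for only finitely many $j$.

{\rm(ii)} If $\mu(\cA_j)\gg j^{-\kappa}$ for large $j$, where $\kappa<1$, then for almost every $\vec\alpha$ we have $\Lambda_{T_j}\in\cA_j(j^{-B})$ for infinitely many $j$.

{\rm(iii)} There are $c>0$ and $T_*$, independent of $\cA$, such that if $T\ge T_*$ and $\mu(\cA)\ge T^{-c}$, then $\Lambda_T(\vec\alpha)\in\cA(T^{-c})$ for some $\vec\alpha$.
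\end{prop}

\begin{proof}
For small $\epsilon$, convolve the indicator function of $\cA(\epsilon/3)$ with a bump function on $G$ of width $\epsilon/10$. This gives $f\in C_c^\infty(X)$ with $1_\cA\le f\le1_{\cA(\epsilon)}$ and $\|f\|_{C^r}\le\epsilon^{-O(1)}$. Now (i) and (iii) follow from \eqref{eq1}.

For (ii), let $f_j$ be this function for $\cA_j$ and $\epsilon=j^{-B}$. Let $S_J=\sum f_j(\Lambda_{T_j})$, summed over the multiples $j$ of $\lceil\log^2J\rceil$ in $[J,2J]$. The error terms in \eqref{eq1} and \eqref{eq2} are smaller than any power of $1/J$. Hence the mean $M_J$ of $S_J$ satisfies $M_J\gg J^{1-\kappa}/\log^2J$, and the variance is at most $M_J+O(1)$. By Chebyshev's inequality the measure of $\{S_J=0\}$ tends to zero. So almost every $\vec\alpha$ has $S_J>0$ for infinitely many $J$.
\end{proof}

Finally, call $(w_0,w_1)$ a \emph{primitive pair} of $\Lambda$ if it extends to a basis. For $d=2$ the mean value formula of Siegel and Rogers \cite{Si,Ro} states that, for every Borel set $\Omega\subset\R^6$,
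\begin{equation}\label{siegel}
\int_X\#\{\text{primitive pairs of $\Lambda$ in }\Omega\}\,d\mu(\Lambda)=\frac{\operatorname{vol}\Omega}{\zeta(2)\zeta(3)}.
\end{equation}

\section{Geometric lemmas and uniform bounds}\label{S3}

Call $(u,\vec v)\in\Lambda$ \emph{minimal} if $\vec v\ne0$ and there is no $(u',\vec v\,')\in\Lambda$ with $|u'|\le|u|$ and $0<|\vec v\,'|<|\vec v|$. For $\Lambda_T$, minimal vectors with $u>0$ correspond to best approximations to $\vec\alpha$. A \emph{chain} is a sequence of minimal vectors $z_i=(u_i,\vec v_i)$ with
\[
0<u_1<\cdots<u_k,\qquad|\vec v_1|>\cdots>|\vec v_k|.
\]
We will often use two facts about non-zero vectors in $\R^d$. If $|\vec v-\vec v\,'|\ge\max(|\vec v|,|\vec v\,'|)$, then the angle between them is at least $\pi/3$. And by comparing volumes, at most $3^d$ vectors can have pairwise angles at least $\pi/3$.

The next proposition is a standard property of best approximations; compare \cite{La,Ch13}.

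\begin{prop}\label{chain}
In a chain, an interval $[b,2b)$ contains at most $5^d$ of the numbers $u_i$ and at most $5^d$ of the numbers $|\vec v_i|$.
\end{prop}

\begin{proof}
Let $i<j$ and consider $z_j-z_i$. Minimality of $z_j$ gives $|\vec v_j-\vec v_i|\ge|\vec v_j|$. So the $\vec v_i$ with length in $[b,2b)$ are $b$-separated in a ball of radius $2b$, and there are at most $5^d$ of them. If $u_j<2u_i$, then minimality of $z_i$ gives $|\vec v_j-\vec v_i|\ge|\vec v_i|$, and the angle between $\vec v_i$ and $\vec v_j$ is at least $\pi/3$.
\end{proof}

Suppose now that every line meets $\cD$. Put
\[
\cE=\{\vec v\ne0:-\vec v\notin\cC\}\subseteq\cC.
\]
Note that $\cE$ and $-\cE$ are disjoint. A chain $z_1,\ldots,z_k$ is a \emph{run} if $u_k<1/2$ and there is a sign $s=\pm1$ such that
\begin{equation}\label{run}
(u,\vec v)\in\Lambda,\quad0\le u<\tfrac12,\quad0<|\vec v|\le|\vec v_1|\quad\Longrightarrow\quad s\vec v\in\cE.
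\end{equation}
In particular, $\Lambda$ then has no point with
\begin{equation}\label{empty}
0\le-su<\tfrac12,\qquad\vec v\in\cC,\qquad|\vec v|\le|\vec v_1|.
\end{equation}
Every subsequence of a run is a run.

\begin{prop}\label{runs}
Suppose that every line meets $\cD$. If $F(\Lambda,\cdot)$ takes at least $K>5^d$ values, then $\Lambda$ contains a run of length at least $K-5^d$.
\end{prop}

\begin{proof}
Let $\rho_1<\cdots<\rho_K$ be values of $F(\Lambda,\cdot)$, attained by vectors $z_i=(u_i,\vec v_i)$. Consider points $(u,\vec v),(u',\vec v\,')\in\Lambda$ with $\vec v,\vec v\,'\in\cC$. We have:
\begin{itemize}
\item[(a)] If $u$ lies in the closed interval between $0$ and $u_i$, then $|\vec v|\ge\rho_i$.
\item[(b)] If $u'\le0\le u$ and $u-u'<1$, then $\max(|\vec v|,|\vec v\,'|)\ge\rho_K$.
\end{itemize}
Statement (a) is clear, and (b) holds because every interval $(-t,1-t)$ contains $u$ or $u'$.

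The indices with $|u_i|\ge1/2$ are treated as in \cite[Section 3]{HM}. Let $i<j<K$ and $u_i,u_j\ge1/2$. By (a) we have $u_j<u_i$. If $\vec v_i-\vec v_j\in\cC$, then (a) gives $|\vec v_i-\vec v_j|\ge\rho_j$, because $0<u_i-u_j<u_j$. Otherwise $\vec v_j-\vec v_i\in\cC$, and (b) applied to $z_j$ and $z_j-z_i$ gives $|\vec v_i-\vec v_j|\ge\rho_K$. In both cases the angle between $\vec v_i$ and $\vec v_j$ is at least $\pi/3$. So at most $3^d$ indices $i<K$ have $u_i\ge1/2$. In the same way at most $3^d$ have $u_i\le-1/2$.

There remain at least $K-1-2\cdot3^d\ge K-5^d$ indices $i<K$ with $|u_i|<1/2$. By (b), all lattice points with $|u|<1/2$, $\vec v\in\cC$ and $|\vec v|<\rho_K$ have non-zero $u$ of one and the same sign $s$. Hence, if $0\le u<1/2$ and $0<|\vec v|<\rho_K$, then $-s\vec v\notin\cC$, which means that $s\vec v\in\cE$.

Each remaining $z_i$ is minimal. Indeed, suppose that $|u|\le|u_i|$ and $0<|\vec v|<\rho_i$. Changing the sign of $(u,\vec v)$ if necessary, we may assume that $\vec v\in\cC$. Then $u$ and $u_i$ both have sign $s$, contrary to (a). So the remaining vectors $sz_i$, listed in reverse order, form a run.
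\end{proof}

\begin{proof}[Proof of the upper bounds in \eqref{T2a} and \eqref{T2b}]
Let $z_1,\ldots,z_k$ be a run in $\Lambda_T$, where $T=N+\frac12$. Since $1/T\le u_i<1/2$, Proposition \ref{chain} gives $k\ll\log N$. For almost every $\vec\alpha$ and large $T$, Proposition \ref{dio} and \eqref{empty} give
\begin{equation}\label{range}
1/\log T\le|\vec v_i|\le\log T,
\end{equation}
so that $k\ll\log\log N$. Now apply \eqref{key} and Proposition \ref{runs}.
\end{proof}

\begin{prop}\label{super}
Suppose that every line meets $\cD$, and that every vector in $\cE$ makes an angle at least $\psi\in(0,\pi/2]$ with every vector in $-\cE$. Then for all $\cL$, $\vec\alpha$ and $N$,
\[
g_N\le5^d\big(3+\log_2(1/\sin\psi)\big).
\]
\end{prop}

\begin{proof}
Put $j=5^d+1$, and take a run of length $k>j$. By Proposition \ref{chain} we have $2|\vec v_j|\le|\vec v_1|$, so \eqref{run} applies to $z_k-z_j$. Thus $s\vec v_j\in\cE$ and $s(\vec v_j-\vec v_k)\in-\cE$. The angle between these two vectors is at most $\arcsin(|\vec v_k|/|\vec v_j|)$, so $|\vec v_j|\le|\vec v_k|/\sin\psi$. Proposition \ref{chain} now gives $k-5^d\le5^d(1+\log_2(1/\sin\psi))$. The claim follows from Proposition \ref{runs}.
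\end{proof}

For $\cD_\eta$ we have $\cE=\{\vec v:\vec v\cdot\vec f>|\vec v|\sin\eta\}$, and we may take $\psi=2\eta$. Since $\sin2\eta\ge\eta$, this proves Theorem \ref{T4}(i).

\begin{proof}[Proof of Theorem \ref{T1}]
(i) The complement of the interior of $\cD$ is compact and disjoint from its negative. So Proposition \ref{super} applies with some $\psi>0$.

(ii) Let $\pm\vec e\notin\cD$ be unit vectors. Choose a primitive vector $\vec w\in\cL$ in the interior of $\cC$ with $\vec w\cdot\vec e\ne0$. We may assume that $\vec w\cdot\vec e<0$. Fix an integer $Q\ge3$ so large that $\pm\vec b$, where $\vec b=\vec w/Q$, are the only shortest non-zero vectors of $\cL+\Z\vec b$. Given $N$, put $\vec\alpha=\vec b+\epsilon\vec e$ with $\epsilon>0$ very small. Then $\vec b+k\epsilon\vec e\in\cC$ for $|k|\le N$, and its length $h(k)$ is strictly decreasing in this range.

Consider $k\vec\alpha+\vec\ell=(k\vec b+\vec\ell\,)+k\epsilon\vec e$ with $|k|\le N$. If $k\vec b+\vec\ell=0$, this vector is not in $\cC$. If $k\vec b+\vec\ell=\pm\vec b$, which is possible exactly when $k\equiv\pm1\bmod Q$, its length is $h(\pm k)$. In all other cases it is longer than $h(-N)$. It follows that, for $n\le N/2$, we have $\delta_{n,N}(\cD)=h(k)$, where $k$ is the largest integer with $k\le N-n$ and $k\equiv1\bmod Q$. Hence $g_N\ge\lfloor N/2\rfloor/Q$.
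\end{proof}

\section{Upper bounds in dimension $d=2$, part 1}\label{S4}

We first fix notation for continued fractions. Given $w_0,w_1\in\R^{d+1}$ and $a\in\N^n$, define $w_i=(u_i,\vec v_i)$ by
\begin{equation}\label{rec}
w_{i+1}=a_iw_i+w_{i-1}\qquad(1\le i\le n).
\end{equation}
Write $p/q=[0;a_1,\ldots,a_n]$ in lowest terms and $q'=q(a_1,\ldots,a_{n-1})$, with $q(\emptyset)=1$. Then $p=q(a_2,\ldots,a_n)$, $q\ge a_1p$ and $q\ge q'$, and
\begin{equation}\label{cf}
w_{n+1}=pw_0+qw_1,\qquad\pm w_0=qw_n-q'w_{n+1}.
\end{equation}
For the concatenation of two words we have $q(a)q(b)\le q(ab)\le2q(a)q(b)$. Hence $Z_{m+n}\le Z_mZ_n\le64Z_{m+n}$. So the limit in \eqref{theta} exists, and
\begin{equation}\label{Zn}
\vartheta^n\le Z_n\le64\,\vartheta^n.
\end{equation}
The term $a=(1,\ldots,1)$ shows that $\vartheta\ge\varphi^{-6}$.

For the rest of this section let $d=2$, and assume that every line meets $\cD$. It is known that best approximations which lie in a plane obey a continued fraction recursion; see \cite{Ch13}. We show that a run is forced into a plane.

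\begin{prop}\label{planar}
Suppose that $\Lambda\in X$ contains a run of length $k$, and let $1\le n\le k-C_0$. Then there are a primitive pair $(w_0,w_1)$ and $a\in\N^n$ such that $w_0,\ldots,w_{n+1}$ is a run, the angle between $\vec v_0$ and $\vec v_1$ is at least $\pi/3$, and
\begin{equation}\label{pl}
q|\vec v_n|\ll|\vec v_0|,\qquad q\,u_{n+1}|\vec v_n|^2\ll1.
\end{equation}
Here $C_0$ and the implied constants depend only on the length of an arc contained in $\cD$.
\end{prop}

\begin{proof}
Consider the finitely many runs whose first vector has $|\vec v|$ no larger than in the given run. Choose a longest one, and among the longest, one with least $\sum u_i$. Call it $z_1,\ldots,z_k$, increasing $k$ if necessary. We claim that, for each $i<k$,
\begin{equation}\label{consec}
\text{no non-zero $(u,\vec v)\in\Lambda$ has $|u|<u_{i+1}$ and $|\vec v|<|\vec v_i|$.}
\end{equation}
If there were such a point with $\vec v=0$, then adding a multiple of it to $-z_1$ would give a point contradicting \eqref{run}. Otherwise take such a point $z$ with least $|\vec v|$ and with $u\ge0$. It is minimal. The minimality of $z_i$ and $z_{i+1}$ gives $u>u_i$ and $|\vec v|\ge|\vec v_{i+1}|$. So $z$ can be inserted into the run or can replace $z_{i+1}$, contrary to our choice.

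By \eqref{empty} and Proposition \ref{flat} there is a primitive $\xi\in\Lambda^*$ with $|\xi_0|\ll1$ and $|\vec\xi\,|\ll1/|\vec v_1|$. The integer $\xi\cdot z_i$ is $O(u_i+|\vec v_i|/|\vec v_1|)$. By Proposition \ref{chain} it vanishes, except for boundedly many $i$ at each end of the run. Discard these. The remaining $z_i$ lie in the rank two lattice $\Pi=\Lambda\cap\xi^\perp$.

By \eqref{consec}, the triangle with vertices $0,z_i,z_{i+1}$ contains no other lattice point. So consecutive vectors form a basis of $\Pi$, and $z_i\times z_{i+1}=\pm\xi$. It follows that $z_{i+1}=bz_i\pm z_{i-1}$ for an integer $b$, and $b\ge1$ because $u_{i+1}>u_{i-1}$.

Applying \eqref{consec} to $z_i-z_{i-1}$ gives $|\vec v_i-\vec v_{i-1}|\ge|\vec v_{i-1}|$. By convexity $|b\vec v_i-\vec v_{i-1}|\ge|\vec v_{i-1}|>|\vec v_{i+1}|$, so the minus sign is impossible. The same inequality shows that consecutive $\vec v_i$ make an angle at least $\pi/3$. Therefore
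\begin{equation}\label{angle}
|r\vec v_i-r'\vec v_{i+1}|\ge\tfrac12r|\vec v_i|\qquad(r,r'\ge0).
\end{equation}

Now relabel any $n+2$ consecutive remaining vectors as $w_0,\ldots,w_{n+1}$. They satisfy \eqref{rec}. The first bound in \eqref{pl} follows from \eqref{cf} and \eqref{angle}. The second then follows from
\[
\tfrac12u_{n+1}|\vec v_n|\le|u_{n+1}\vec v_n-u_n\vec v_{n+1}|=|\vec\xi\,|\ll1/|\vec v_0|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}{\rm(ii)}]
We may assume that $g_N$ is large. Apply Propositions \ref{runs} and \ref{planar} with $n=g_N-O(1)$. Put $x_i=s\vec v_i\cdot\vec f$, so that $x_i>|\vec v_i|\sin\eta$. By \eqref{cf} and \eqref{pl},
\[
|\vec v_n|>x_{n+1}>px_0\gg pq\,\eta\,|\vec v_n|.
\]
Since $p,q\gg\varphi^n$, we obtain $\varphi^{2n}\ll1/\eta$. All the constants are absolute, because $\cD_\eta$ contains a semicircle.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{T2c}]
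A critical set in the circle is a finite union of closed arcs. Each endpoint $\vec e$ determines orthonormal coordinates $\vec v=(x,y)$, with the $y$-axis along $\vec e$.

Fix $\gamma'>\gamma>1/\log(1/\vartheta)$, and let $\vec\alpha$ satisfy Proposition \ref{dio}. Suppose that $g_N\ge\gamma'\log\log N$ for a large $N$. Put $T=N+\frac12$, define $j$ by $T_j\le T<T_{j+1}$, and let $n=\lfloor\gamma\log j\rfloor$. Propositions \ref{runs} and \ref{planar} give $a\in\N^n$ and a run $w_0,\ldots,w_{n+1}$ in $\Lambda_T$.

The segment from $s\vec v_0\in\cE$ to $-s\vec v_1\notin\cE$ avoids the origin. It therefore meets the line through some endpoint $\vec e$ of $\cD$. In the corresponding coordinates $x_0x_1\ge0$, so \eqref{cf} gives
\[
p|x_0|+q|x_1|=|x_{n+1}|\le|\vec v_n|.
\]
Let $U$ be the power of $2$ with $U/2<u_{n+1}\le U$, and put $\rho=(Uq)^{-1/2}$. Then $|\vec v_n|\ll\rho$ by \eqref{pl}, and $u_0<u_1\le U/q$ by \eqref{cf}. Passing from $\Lambda_T$ to $\Lambda_{T_j}$ changes each coordinate by a factor at most $2$. Hence $\Lambda_{T_j}$ has a primitive pair in the region
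\begin{equation}\label{box}
|u_0|,|u_1|\le\frac{AU}q,\qquad|x_0|\le\frac{A\rho}p,\qquad|x_1|\le\frac{A\rho}q,\qquad|y_n|,|y_{n+1}|\le A\rho,
\end{equation}
where $A$ is a constant. The map $(y_0,y_1)\mapsto(y_n,y_{n+1})$ preserves area. So the volume of \eqref{box} is
\[
\ll\frac{U^2}{q^2}\cdot\frac{\rho^2}{pq}\cdot\rho^2=\frac1{pq^5}\le\frac1{a_1^5\,q(a_2,\ldots,a_n)^6}.
\]
Proposition \ref{dio}(i), with \eqref{range} and \eqref{pl}, also gives $1/U\le j^5$, $q\le j^5$ and $\lambda_1(\Lambda_{T_j})\ge1/j$.

Let $\cA_j$ be the set of lattices with $\lambda_1\ge1/j$ that have a primitive pair in one of the regions \eqref{box}. Here $\vec e$ ranges over the endpoints of $\cD$, $U$ over the powers of $2$ in $[j^{-5},1]$, and $a$ over the words in $\N^n$ with $q\le j^5$. By Mahler's criterion $\cA_j$ is relatively compact.

On these regions all coordinates of all $w_i$ are at most $j^{O(1)}$, and all the bounds in \eqref{box} are at least $j^{-O(1)}$. So if $B$ is a large constant, every lattice in $\cA_j(j^{-B})$ has a primitive pair in one of the same regions with $A$ replaced by $2A$. By \eqref{siegel} and \eqref{Zn},
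\[
\mu\big(\cA_j(j^{-B})\big)\ll Z_{n-1}\log j\ll j^{-\gamma\log(1/\vartheta)}\log j.
\]
This is summable. By Proposition \ref{BC}(i), almost every $\vec\alpha$ has $g_N<\gamma'\log\log N$ for all large $N$.
\end{proof}

\section{Upper bounds in dimension $d=2$, part 2}\label{S5}

In this section $d=2$ and $\cD$ is any set with non-empty interior. We prove that $g_N\le(\log N)^{1/2+o(1)}$ for almost every $\vec\alpha$. For a lattice in $\R^3$ put $\omega(\Lambda)=\lambda_3(\Lambda)/\lambda_1(\Lambda)$. This quantity is invariant under scaling.

\begin{prop}\label{local}
Let $R>0$ and $0<h\le1/2$, and let $J\subseteq[h,1-h]$ be an interval of length at most $h$. The number of values of $F(\Lambda,\cdot)$ in $[R,2R)$ that are attained by a vector with $|u|\in J$ is $O(\omega(\Lambda'))$, where $\Lambda'=\{(u,\vec v/R):(u,\vec v)\in\Lambda\}$.
\end{prop}

\begin{proof}
Replacing $\Lambda$ by $\Lambda'$, we may assume that $R=1$. By the symmetry $(u,t)\mapsto(-u,1-t)$ it suffices to treat $u\in J$. Choose one attaining vector for each value. By statement (a) in the proof of Proposition \ref{runs}, which holds for every $\cD$, the coordinate $u$ decreases as $|\vec v|$ increases along the chosen vectors.

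We may assume that there are at least two chosen vectors. Let the one with the larger $|\vec v|$ attain $F(\Lambda,t)$. Then $(-t,1-t)$ contains its $u$-coordinate but not that of the other. So $h<1-t\le1-h$, and
\begin{equation}\label{e2}
\text{$\Lambda$ has no point with $u\in(-t,1-t)\supseteq(-h,h)$, $\vec v\in\cC$, $|\vec v|<1$.}
\end{equation}
Proposition \ref{flat} gives a non-zero $\xi\in\Lambda^*$ with $|\xi|\ll1$. Hence $\lambda_3\gg1$ and $1+1/\lambda_1\ll\omega$. The chosen vectors lie on $O(1)$ planes $\xi\cdot z=\mathrm{const}$. It suffices to show that each plane contains $O(1+1/\lambda_1)$ of them.

If $\vec\xi=0$, then $u$ is constant on the plane, and it contains at most one chosen vector. Otherwise take orthonormal coordinates $\vec v=(x,y)$ with the $x$-axis along $\vec\xi$. Put $\sigma=|\xi_0|/|\vec\xi\,|$ and $r=\min(1,\sigma h)$. On the plane we have $x=\mathrm{const}\pm\sigma u$.

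List the chosen vectors on the plane by increasing $|\vec v|$. Then $u$ and $x$ are monotone, and $x$ stays in a subinterval of $[-2,2]$ of length at most $4r$. So the total variation of $x^2$ is at most $16r$. Since $x^2+y^2$ increases, the decreases of $y^2$ along any subsequence sum to at most $16r$.

Along the subsequence with $y\ge r$, the decreases of $y$ therefore sum to at most $8$. So all three coordinates have bounded total variation. Distinct lattice points are at least $\lambda_1$ apart, so this subsequence has $O(1+1/\lambda_1)$ terms. The same applies to $y\le-r$.

It remains to count the vectors with $|y|<r$, and here we may assume that $r>0$. Their components $\vec v$ lie in a disc of radius $3r$. Since $\xi_0\ne0$, the projection $(u,\vec v)\mapsto\vec v$ maps $\Lambda\cap\xi^\perp$ isomorphically onto a lattice $\Pi'\subset\R^2$. A point of $\xi^\perp$ with $|\vec v|<r$ has $|u|<r/\sigma\le h$. By \eqref{e2}, $\Pi'$ has no point in $\cC$ of length less than $r$, so it misses a disc of radius $\gg r$. By transference its dual contains a non-zero vector of length $O(1/r)$.

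The points of a coset of $\Pi'$ in a disc of radius $3r$ therefore lie on $O(1)$ affine lines. Hence the remaining chosen vectors lie on $O(1)$ segments of bounded length in $\R^3$. Each segment contains $O(1+1/\lambda_1)$ lattice points.
\end{proof}

\begin{proof}[Proof of the upper bound $1/2$ in Theorem \ref{T3}]
In Iwasawa coordinates on a Siegel set, let $s,t\ll1$ be the ratios of consecutive diagonal entries, so that $s\asymp\lambda_1/\lambda_2$ and $t\asymp\lambda_2/\lambda_3$. Haar measure has density proportional to $st\,ds\,dt$, and the other coordinates are bounded. Hence, for $K\ge2$,
\[
\mu\{\omega>K\}\ll\iint_{s,t\ll1,\ st\ll1/K}st\,ds\,dt\ll K^{-2}\log K.
\]
Apply Proposition \ref{BC}(i) to $\cA_j=\{\omega>j^{1/2+\epsilon},\ \lambda_1\ge1/j\}$, and use Proposition \ref{dio}(i). For almost every $\vec\alpha$ we obtain
\begin{equation}\label{omega}
\omega(\Lambda_T)\ll(\log T)^{1/2+\epsilon},
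\end{equation}
first for large $T=T_j$, and then for all large $T$.

Now let $T=N+\frac12$ be large. By Proposition \ref{dio}, every value of $F(\Lambda_T,\cdot)$ is attained with $u\ne0$ and lies in $[1/\log T,\log T]$. Proposition \ref{dio}(i), applied to differences, shows that vectors attaining distinct values have $u$-coordinates more than $(\log T)^{-5}$ apart. So only $O(1)$ values are attained with $\min(|u|,1-|u|)<(\log T)^{-5}$.

Split the others dyadically according to $|\vec v|$ and $\min(|u|,1-|u|)$. This gives $O((\log\log T)^2)$ classes of the kind considered in Proposition \ref{local}. For each class, $\Lambda'$ is a scalar multiple of $\Lambda_{T'}$ with $T'=TR^{-2/3}$, and $\log T'\sim\log T$. By \eqref{omega},
\[
g_N\ll(\log N)^{1/2+\epsilon}(\log\log N)^2.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{S6}

Let $d\ge2$ again. We first construct long runs. Fix $0<\beta\le1/10$ and orthonormal coordinates $\vec v=(x,y,\vec y\,')\in\R\times\R\times\R^{d-2}$; for $d=2$ read $\vec y\,'=0$. For $a\in\N^n$ put $q=q(a)$ and $\rho=1/(25\sqrt q)$. With the notation \eqref{rec}, let $\Omega(a)$ be the set of pairs $(w_0,w_1)$ satisfying
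\begin{gather*}
qu_0\in[1,2],\qquad qu_1\in[3,4],\qquad y_n\in[3\rho,4\rho],\qquad-y_{n+1}\in[\rho,2\rho],\\
qx_i\in[\beta\rho,2\beta\rho]\quad\text{and}\quad|\vec y_i\,'|<x_i\qquad(i=0,1).
\end{gather*}
For such a pair the $u_i$ are positive and increasing, and the $y_i$ alternate in sign. From \eqref{rec} and \eqref{cf} we get
\begin{equation}\label{facts}
\begin{gathered}
3\le u_{n+1}\le6,\qquad|\vec y_i\,'|<x_i\le4\beta\rho,\qquad|\vec v_i|<|y_i|+\rho,\\
|y_{i-1}|=a_i|y_i|+|y_{i+1}|\ge|y_i|+\rho,\qquad|y_0|\le6q\rho.
\end{gathered}
\end{equation}
Put $\Pi=\Z w_0+\Z w_1$. Let $0\le i\le n$, and let $z=mw_i+m'w_{i+1}\in\Pi$ be different from $0$ and $\pm w_{i+1}$. If $|u|\le u_{i+1}$, then $m\ne0$ and $mm'\le0$, so that
\begin{equation}\label{best}
|y|=|m||y_i|+|m'||y_{i+1}|\ge|y_i|.
\end{equation}

We say that a lattice has a \emph{staircase of type $a$} if, after multiplying all components $\vec v$ by a suitable positive constant, it contains a pair in $\Omega(a)$ such that
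\begin{equation}\label{iso}
\text{every lattice point with $|u|\le1$ and $|\vec v|\le6q\rho$ lies in $\Pi$.}
\end{equation}

\begin{prop}\label{stair}
Suppose that every line meets $\cD$, and that
\begin{equation}\label{W}
\Big\{\vec v:\ |\vec y\,'|<x<\beta|y|,\quad x>\frac{\beta|\vec v|}{6q^2}\Big\}\subseteq\cE.
\end{equation}
If $\Lambda_{N+1/2}$ has a staircase of type $a\in\N^n$, then $g_N\ge n-7$.
\end{prop}

\begin{proof}
Rescaling $\vec v$ does not change the number of distances. Let $z=(u,\vec v)$ be a non-zero lattice point with $0\le u\le1$ and $|\vec v|<|y_0|$. We claim that $\vec v\in\cE$.

By \eqref{iso} we have $z=mw_0+m'w_1$. If $mm'<0$ then $|y|\ge|y_0|$, so $m,m'\ge0$. Hence $|\vec y\,'|<x$ and $x\ge\beta\rho/q>\beta|\vec v|/(6q^2)$. Since $x_i\le2\beta\rho u_i$ for $i=0,1$, we also have $x\le2\beta\rho$. On the other hand $|y|\ge3\rho$, by \eqref{best} with $i=n$. So $x<\beta|y|$, and the claim follows from \eqref{W}.

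Consequently, a non-zero lattice point with $|u|\le1$ and $|\vec v|<|y_0|$ has $\vec v\in\cC$ if and only if $u>0$.

Let $1\le i\le n-7$ and $T=N+\frac12$. The numbers $u_i$ more than double every two steps, so $u_i<6/16$. Thus $u_i=k/T$ with $1\le k<N$. For $t=(N-k)/T$, the lattice points with positive $u\in(-t,1-t)$ are exactly those with $0<u\le u_i$. By \eqref{best} and \eqref{facts}, the corresponding value of $F$ satisfies
\[
|y_i|\le F\le|\vec v_i|<|y_{i-1}|.
\]
These $n-7$ values are distinct, and \eqref{key} completes the proof.
\end{proof}

\begin{prop}\label{many}
There is $B>1$, depending on $d$ and $\beta$, such that the following hold for every $n\ge1$.

{\rm(i)} There is a relatively compact Borel set $\cA\subset X$ with $\mu(\cA)\ge B^{-n}$, such that every lattice in $\cA(B^{-n})$ has a staircase of type $(1,\ldots,1)\in\N^n$.

{\rm(ii)} If $d=2$, there is a relatively compact Borel set $\cA\subset X$ with $\mu(\cA)\gg\vartheta^n$, such that every lattice in $\cA(B^{-n})$ has a staircase of some type $a\in\N^n$.
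\end{prop}

\begin{proof}
First let $d=2$, and let $\Lambda\in X$ have a primitive pair in $\Omega(a)$. Then $\xi=w_n\times w_{n+1}$ lies in $\Lambda^*$, and $\Pi=\Lambda\cap\xi^\perp$. By \eqref{facts} we have $|\xi_0|\le3\rho^2$ and $|\vec\xi\,|\le37\rho$. If $|u|\le6$ and $|\vec v|\le12q\rho$, then $|\xi\cdot z|\le462\,q\rho^2<1$. Therefore
\begin{equation}\label{iso2}
\text{every lattice point with $|u|\le6$ and $|\vec v|\le12q\rho$ lies in $\Pi$.}
\end{equation}
Together with \eqref{best}, this gives $\lambda_1(\Lambda)\ge\rho$.

In the coordinates $(u_0,u_1,x_0,x_1,y_n,y_{n+1})$, the set $\Omega(a)$ is a box of volume $\asymp\rho^4q^{-4}\asymp q^{-6}$. Let $\Omega'(a)$ be the concentric box of half the size. Its sides are $\gg q^{-3/2}$, and all $w_i$ have length $O(q^{1/2})$. So if $\Lambda$ has a primitive pair in $\Omega'(a)$ and $\|g-1\|<cq^{-2}$, with $c>0$ small, then $\Lambda g$ has a primitive pair in $\Omega(a)$. By \eqref{iso2} it then has a staircase of type $a$.

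For (ii), let $\cA$ be the set of lattices that have a primitive pair in $\Omega'(a)$ for some $a\in\N^n$ with $q(a)\le3^n$. Only the measure bound remains to be proved. We claim that a given lattice arises from at most $50$ triples $(a,w_0,w_1)$.

By \eqref{facts}, \eqref{best} and \eqref{iso2}, among the non-zero lattice points with $|u|\le u_{n+1}$, the smallest $|\vec v|$ is attained only by $\pm w_{n+1}$, and the next smallest only by $\pm w_n$. So the possible vectors $w_{n+1}$ form a chain with $3\le u\le6$. There are at most $50$ of them, by Proposition \ref{chain}. Each determines $w_n$. Since $0<u_{i-1}<u_i$, Euclid's algorithm applied to $u_{n+1}$ and $u_n$ then determines $a_n,\ldots,a_1$, and hence $w_1$ and $w_0$. This proves the claim.

Now \eqref{siegel}, \eqref{Zn} and $q(a)\ge a_1\cdots a_n$ give
\[
\mu(\cA)\gg\sum_{q(a)\le3^n}q(a)^{-6}\ge\vartheta^n-3^{-4n}\zeta(2)^n\ge\tfrac12\vartheta^n,
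\]
because $\zeta(2)/81<\frac12\varphi^{-6}\le\frac12\vartheta$.

For (i), let $a=(1,\ldots,1)$, so that $q\asymp\varphi^n$. Complete the center of the box $\Omega(a)$ for $d=2$ to a basis of a unimodular lattice in $\R^3$. Take the orthogonal sum with $20q\rho\,\Z^{d-2}$ in the coordinates $\vec y\,'$; then \eqref{iso2} still holds. Rescale $\vec v$ by $(20q\rho)^{-(d-2)/d}$ to obtain a lattice $\Lambda_0\in X$.

All the sizes involved, and all the margins in the inequalities defining $\Omega(a)$, lie between two fixed powers of $2q$. Also \eqref{iso2} is stronger than \eqref{iso} by a factor of at least $2$ in each coordinate. Hence $\Lambda_0g$ has a staircase of type $a$ whenever $\|g-1\|<3(2q)^{-B'}$, where $B'$ is a large constant. Since $\lambda_1(\Lambda_0)\gg1/q$, we may take $B'$ so large that $g\mapsto\Lambda_0g$ is injective on this ball. Then $\cA=\{\Lambda_0g:\|g-1\|<(2q)^{-B'}\}$ has the required properties.
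\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T2}]
Let $\cO=\Sp\setminus\cD$, so that $\cE$ is the cone over $-\cO$. Since $\cD$ is critical, the open sets $\cO$ and $-\cO$ are disjoint, and their closures share a point $\vec e$. Both have $C^1$ boundary, so their inner normals at $\vec e$ are opposite. It follows that $-\cO$ has the same inner normal $\vec f$ at $\vec e$ and at $-\vec e$.

Take the $x$-axis along $\vec f$ and the $y$-axis along $\vec e$. For small $\beta$, the cone $\cE$ contains all $\vec v$ with $|\vec y\,'|<x<\beta|y|$. So \eqref{W} holds for every $q$, and Proposition \ref{stair} applies to every staircase.

For \eqref{T2a}, use Proposition \ref{many}(i) with $n=\lfloor c\log N\rfloor$, where $c>0$ is small, and Proposition \ref{BC}(iii). For \eqref{T2b}, let $\cA_j$ be the set in Proposition \ref{many}(i) with $n=\lfloor\log j/(2\log B)\rfloor$, and apply Proposition \ref{BC}(ii). Note that $\log\log N=\log j+O(1)$ for $N=2^j$.

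For \eqref{T2c}, fix $0<\gamma<1/\log(1/\vartheta)$, and let $\cA_j$ be the set in Proposition \ref{many}(ii) with $n=\lfloor\gamma\log j\rfloor$. Then $\mu(\cA_j)\gg j^{-\kappa}$ with $\kappa=\gamma\log(1/\vartheta)<1$. By Proposition \ref{BC}(ii), the limit superior is at least $\gamma$ for almost every $\vec\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}{\rm(iii)}]
We may assume that $\eta$ is small. Take the $x$-axis along $\vec f$ and $\beta=1/10$. Then \eqref{W} holds for $\cD_\eta$ whenever $60q^2\eta\le1$. For $a=(1,\ldots,1)$ this allows $n=\log(1/\eta)/(2\log\varphi)-O(1)$. Apply Proposition \ref{BC}(ii), with every $\cA_j$ equal to the set in Proposition \ref{many}(i), and then Proposition \ref{stair}.
\end{proof}

When a line misses the closure of $\cD$, a single short vector along that line produces many distances. This is a much more likely event than a long run.

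\begin{proof}[Proof of the lower bound in Theorem \ref{T3}]
The construction is a quantitative version of the one in \cite[Section 7]{HM}. Choose unit vectors $\pm\vec e$ outside the closure of $\cD$, and $\vec f_1$ in the interior of $\cD$, with $\vec e\cdot\vec f_1<0$. Extend $\vec f_1$ to a positively oriented orthonormal basis $\vec f_1,\ldots,\vec f_d$. For a small fixed $\gamma>0$ put
\[
b_0=(1,\gamma\vec e\,),\qquad b_1=(0,\vec f_1),\qquad b_i=(0,2\vec f_i)\quad(2\le i\le d).
\]
This basis, and every basis close enough to it, has the following properties.
\begin{itemize}
\item No point of $\R b_0$ has $\vec v\in\cC$.
\item For $|s|\le2$, the point $b_1+sb_0$ has $\vec v\in\cC$ and $|u-s|<1/20$. The length $h(s)$ of its component $\vec v$ is strictly decreasing and less than $3/2$.
\item Every point of $\R b_0+\Z b_1+\cdots+\Z b_d$ with $|u|\le1$ and $|\vec v|\le3/2$ is of the form $sb_0$ or $\pm(b_1+sb_0)$, with $|s|\le2$.
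\end{itemize}

Let $k$ be large, let $\Lambda$ be the lattice with basis $b_0/k,b_1,\ldots,b_d$, and let $0<t\le1/4$. A point $-(b_1+sb_0)$ with $u>-t$ has $s<1/3$. It follows that $F(\Lambda,t)=h(s)$, where $s$ is the largest element of $k^{-1}\Z$ for which $b_1+sb_0$ has $u<1-t$. Hence, if $T\ge2k$, the numbers $F(\Lambda,n/T)$ with $1\le n\le T/4$ take $\gg k$ distinct values.

This conclusion is unaffected by rescaling $\vec v$. After a fixed rescaling, the admissible bases include the rows of all matrices in a bounded open set $\cU\subset G$. Put $D_k=\operatorname{diag}(1/k,1,\ldots,1)$ and $D_k'=\operatorname{diag}(1,k^{1/d},\ldots,k^{1/d})$. We have shown that $g_N\gg k$ whenever $N\ge2k$ and $\Lambda_{N+1/2}\in\Z^{d+1}D_k\,\cU D_k'$.

Fix a non-empty open set $\cU_0$ whose closure lies in $\cU$, and let $\mathcal B_k=\Z^{d+1}D_k\,\cU_0D_k'\subset X$. The set $D_k\,\cU_0D_k'\subset G$ has the same Haar measure as $\cU_0$. The lattice $\Lambda$ above has $O(1)$ points of length $O(1/k)$, and $O(k)$ points in any fixed ball. So each lattice in $\mathcal B_k$ has $O(k^d)$ bases in $D_k\,\cU_0D_k'$, and therefore $\mu(\mathcal B_k)\gg k^{-d}$. Moreover $\mathcal B_k(1/k)\subseteq\Z^{d+1}D_k\,\cU D_k'$ for large $k$, since conjugation by $D_k'$ increases norms by a factor at most $k^{1/d}$.

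Now fix $0<\kappa<1$, and apply Proposition \ref{BC}(ii) to $\cA_j=\mathcal B_k$ with $k=\lfloor j^{\kappa/d}\rfloor$. For almost every $\vec\alpha$ we obtain $g_N\gg(\log N)^{\kappa/d}$ for infinitely many $N=2^j$. Letting $\kappa\to1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} I. Biringer and B. Schmidt, \emph{The three gap theorem and Riemannian geometry}, Geom. Dedicata 136 (2008), 175--190.

\bibitem{BG} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. 374 (2019), 1371--1437.

\bibitem{Ca} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{Ch96} N. Chevallier, \emph{Distances dans la suite des multiples d'un point du tore \`a deux dimensions}, Acta Arith. 74 (1996), 47--59.

\bibitem{Ch13} N. Chevallier, \emph{Best simultaneous Diophantine approximations and multidimensional continued fraction expansions}, Mosc. J. Comb. Number Theory 3 (2013), 3--56.

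\bibitem{DFV} H. Daud\'e, P. Flajolet and B. Vall\'ee, \emph{An average-case analysis of the Gaussian algorithm for lattice reduction}, Combin. Probab. Comput. 6 (1997), 397--433.

\bibitem{De} C. P. Dettmann, \emph{Kronecker sequences with many distances}, Exp. Math. (2024), doi:10.1080/10586458.2024.2340742.

\bibitem{HM} A. Haynes and J. Marklof, \emph{A five distance theorem for Kronecker sequences}, Int. Math. Res. Not. 2022, no. 24, 19747--19789.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999), 451--494.

\bibitem{KSW} D. Kleinbock, R. Shi and B. Weiss, \emph{Pointwise equidistribution with an error rate and with respect to unbounded functions}, Math. Ann. 367 (2017), 857--879.

\bibitem{La} J. C. Lagarias, \emph{Best simultaneous Diophantine approximations. I}, Trans. Amer. Math. Soc. 272 (1982), 545--554.

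\bibitem{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955), 249--287.

\bibitem{Shul} N. Shulga, \emph{Nine-distance theorem and growth of best-approximation denominators}, arXiv:2608.01443.

\bibitem{Shut} A. Shutov, \emph{Best Diophantine approximations and multidimensional three distance theorem}, Comb. Number Theory 13 (2024); arXiv:2410.04257.

\bibitem{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945), 340--347.

\bibitem{Sos} V. T. S\'os, \emph{On the distribution mod 1 of the sequence $n\alpha$}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 1 (1958), 127--134.

\bibitem{Sur} J. Sur\'anyi, \emph{\"Uber die Anordnung der Vielfachen einer reellen Zahl mod 1}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 1 (1958), 107--111.

\bibitem{Swi} S. \'Swierczkowski, \emph{On successive settings of an arc on the circumference of a circle}, Fund. Math. 46 (1959), 187--189.

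\end{thebibliography}

\end{document}
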